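\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Periods and obstructions]{Periods and obstructions: A counterexample and a corrected variational theorem for curves on $K$-trivial threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper reexamines a theorem of Clemens, according to which a family of curves on a $K$-trivial threefold, unobstructed in an ambient variety, moves with the threefold whenever the maximal abelian subvariety of the intermediate Jacobian does. In that form the theorem is false, already for lines on quintics. We give a short proof of it, with no ambient variety, for families whose Hilbert scheme carries no non-constant function. The weaker, Hodge-theoretic form of the theorem is obtained only under the same hypothesis.
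\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the variational form of the generalized Hodge conjecture put forward by Clemens in \cite{C3}. There $X/\Delta$ is a family of smooth $K$-trivial threefolds over the $t$-disk, cut out in a fixed projective manifold $P$ by regular sections of a vector bundle. One is given a component $S_0'$ of the reduced Hilbert scheme of smooth connected curves $Z\subseteq X_0$ with $H^1(N_{Z/P})=0$. Its Abel--Jacobi image generates an abelian variety $A_0$, which lies in the maximal abelian subvariety $M_0$ of the intermediate Jacobian annihilated by $H^{3,0}$. From the hypothesis that $M_0$ extends over $\Delta$, two conclusions are drawn:
\begin{itemize}
\item[(S)] Every curve of $S_0'$ is a specialization of curves on the $X_t$, $t\neq0$.
\item[(H)] Some family of curves on the generic $X_t$ generates an abelian variety $A_t'$ whose limit satisfies $A_0\subseteq A_0'\subseteq M_0$.
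\end{itemize}
Assertion (S) is the result announced in \S1.4 of \cite{C3}. Assertion (H) is the wording of Theorem 5.1 of \cite{C3}, whose proof consists in deriving (S).

Our aim was a simpler proof at full strength. For (S) there can be none, because \emph{(S) is false}. We give a counterexample, locate the faulty step, and prove both (S) and (H) by a short argument under one additional hypothesis. \emph{Without that hypothesis we neither prove nor disprove (H).} It would follow from the generalized Hodge conjecture for the $X_t$, but the argument of \cite{C3} does not establish it.

Voisin had observed that (S) can fail for curves which are obstructed in $P$; see \S5 of \cite{C3} and \cite{CK2}. The curves in our example are lines in $\mathbb{P}^4$, and we know of no earlier counterexample with unobstructed curves. It is a variant of the cones of lines on the Fermat quintic studied by Albano and Katz \cite{AK1}.

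\subsection{The tool: Lifting a vector field}

We ask whether $\partial/\partial t$ lifts to the relative Hilbert scheme. The obstruction is a single K\"ahler differential $\eta$, and the Hodge-theoretic hypothesis makes $\eta$ exact. If there are no functions to differentiate, $\eta$ vanishes and the flow of the lifted field moves the curves. This replaces the Kuranishi theory, the gradient scheme, the curve selection and the dimension count of \cite{C3}.

The ingredients have a history. The duality between first-order obstructions and the infinitesimal Abel--Jacobi mapping is classical (see \cite{BC}), and ruled surfaces are treated from this point of view in \cite{W}. The use of the Gauss--Manin connection for higher obstructions of a family comes from \cite{C1}. The identification of obstructions with K\"ahler differentials is due to Clemens and Kley \cite{CK1}. For smooth curves, the local exactness of $\eta$ is implicit in \cite{C2}. Gaining an order by differentiating in $t$ is a device of Bloch \cite{B} and Ran \cite{R}, and splitting off a smooth factor by a vector field goes back to Zariski and to Rossi \cite{Ro}. What we need of these ideas is proved below.

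\subsection{The setting: Reduced curves on $K$-trivial threefolds}

Let $X\to\Delta$ be any smooth projective family of connected threefolds with a nowhere vanishing relative $3$-form $\omega=(\omega_t)$. Let $I'\to\Delta$ be the open part of the relative Hilbert scheme parametrizing reduced curves which are local complete intersections. We regard $I'$ and its central fiber $I_0'$ as analytic spaces, nilpotents included. Write
\[
I'\xleftarrow{\ p\ }I\xrightarrow{\ q\ }X
\]
for the universal curve, and $N$ for its normal bundle in $I'\times_\Delta X$. All sheaves of differentials are relative to $\Delta$, so that $dt=0$.

\subsection{Abel--Jacobi mapping}\label{AJ}

We identify the groups $H_3(X_t;\Z)$, taken modulo torsion, and put
\[
\cJ(X_t)=\bigl(F^2H^3(X_t)\bigr)^{\vee}\big/H_3(X_t;\Z).
\]
Then $M_0$ is the largest complex subtorus of $\cJ(X_0)$ on whose lattice the periods of $\omega_0$ vanish. As in \S1.2 of \cite{C3}, we say that $M_0$ \emph{extends} if, for every $t$, this lattice spans a complex subtorus of $\cJ(X_t)$ and the periods of $\omega_t$ vanish on it.

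Let $U\subseteq I_0'$ be open and connected, and let $\varphi:U\to\cJ(X_0)$ be the Abel--Jacobi mapping based at a point of $U$. Cover $U$ by connected open sets $U_\lambda$ such that the curves of $U_\lambda$ lie in an open set $W_\lambda\subseteq X_0$ which deformation retracts onto one of them. A loop $\gamma$ in $U$ can be cut at points $Z_1,\dots,Z_m,Z_{m+1}=Z_1$ so that its $k$-th arc lies in some $U_{\lambda_k}$. Then $Z_{k+1}-Z_k=\partial\Gamma_k$ for a chain $\Gamma_k$ in $W_{\lambda_k}$, and by the definition of $\varphi$
\begin{equation}\label{tube}
\varphi_*\gamma=\Bigl[\sum\nolimits_k\Gamma_k\Bigr]\in H_3(X_0;\Z).
\end{equation}
The only Hodge-theoretic hypothesis we shall use is
\begin{equation}\label{P}
\int_{\varphi_*\gamma}\omega_t=0\qquad\text{for all loops $\gamma$ in $U$ and all $t\in\Delta$.}
\end{equation}
It holds whenever $M_0$ extends. Indeed, the Abel--Jacobi image of an irreducible algebraic family lies in a translate of a subtorus annihilated by $H^{3,0}$ \cite[Ch.~12]{V}. Hence $\varphi(U)\subseteq M_0$, and $\varphi_*\gamma$ lies in the lattice of $M_0$.

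\subsection{The results}

Suppose that \eqref{P} holds and that
\begin{equation}\label{const}
H^0(U,\cO_{I_0'})=\C.
\end{equation}
Theorem \ref{main} says that $I'\to\Delta$ is then locally a product along $U$, and that (S) and (H) hold for every component meeting $U$. Condition \eqref{const} is satisfied, for example, if $U$ is reduced and compact. It is also satisfied if $U$ is the complement of a subvariety of codimension at least two in a normal projective variety.

Theorem \ref{example} says that, for a very general ternary quintic $f$, the pencil
\[
x^5+y^5+f(z_0,z_1,z_2)+t\,xy\,z_0^3=0
\]
and a cone of lines on its central member satisfy all the hypotheses of \cite{C3} and violate (S).

\subsection{Organization of the proof}

In \S\ref{obs} we construct $\eta$, in \S\ref{grad} we show that it is exact, and in \S\ref{thm} that it vanishes. The counterexample is in \S\ref{ex}, and its proof is independent of those three sections.

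\section{Obstructions as K\"ahler differentials}\label{obs}

\subsection{Integration over the fiber}

The dualizing sheaf of $p$ is $K_p=\det N\otimes q^*\Omega^3_X$. We use relative duality for curves in the following form \cite{H}, \cite{Kl}. There is a trace $\tr:R^1p_*K_p\to\cO_{I'}$ which induces isomorphisms
\begin{equation}\label{dual}
p_*(\cE^\vee\otimes K_p\otimes p^*\cF)\cong\sHom(R^1p_*\cE,\cF)
\end{equation}
for $\cE$ locally free on $I$ and $\cF$ coherent on $I'$. Up to a normalizing constant, the trace of the coboundary of a polar part, along a section through the smooth locus of $p$, is its residue.

Let $h_1,h_2$ be local equations of $I$ in $I'\times_\Delta X$, and let $\psi$ be a local $(k+1)$-form on $I$. Lift $\psi$ to $I'\times_\Delta X$ and take the component of $\psi\wedge dh_1\wedge dh_2$ in $\Omega^k_{I'}\otimes\Omega^3_X$. Restrict it to $I$ and multiply by the generator of $\det N$ dual to $h_1\wedge h_2$. The result does not depend on the choices, so we have a map
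\begin{equation}\label{comp}
\Omega^{k+1}_I\longrightarrow p^*\Omega^k_{I'}\otimes K_p.
\end{equation}
Where $p$ is smooth with fiber coordinate $z$, this map kills $p^*\Omega^{k+1}_{I'}$ and sends $p^*\theta\wedge dz$ to $\theta\otimes dz$. Following it by the trace, we obtain
\[
\int:R^1p_*\Omega^{k+1}_I\longrightarrow\Omega^k_{I'}.
\]
Since $R^2p_*\cO_I=0$, the inclusion of the constants in the complex $[\cO_I\to\Omega^1_I]$ gives a map
\begin{equation}\label{top}
R^2p_*\C\longrightarrow\mathbb{R}^2p_*[\cO_I\to\Omega^1_I]=R^1p_*\Omega^1_I\big/d\,R^1p_*\cO_I.
\end{equation}

\begin{lemma}\label{int}
i) For $g\in R^1p_*\cO_I$ and $b\in R^1p_*\Omega^1_I$ we have $\int dg=0$ and $\int db=d\int b$.

ii) With the trace suitably normalized, the composition of \eqref{top} with $\int$ is evaluation on the fundamental class of the fiber.
\end{lemma}

\begin{proof}
Near a point $Z\in I'$ choose sections $\Sigma_j$ of $p$, one through a smooth point of each component of $Z$, and fiber coordinates $z_j$ vanishing on them. The divisor $\sum\Sigma_j$ is relatively ample. So every germ in $R^1p_*\Omega^k_I$ is the coboundary of a polar part along it, and $\int$ is a fixed multiple of the sum of the coefficients of the $dz_j/z_j$.

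This coefficient is zero for the differential of a function. For $b=\sum_m(\theta_m+a_m\,dz)z^m$, with $\theta_m\in\Omega^1_{I'}$ and $a_m\in\cO_{I'}$, it is $a_{-1}$, and for $db$ it is $da_{-1}$. This proves i).

The stalk $H^2(Z;\C)$ is spanned by the Chern classes of the $\cO(\Sigma_j)$, each of which has value $1$ on $Z$. Under \eqref{top} they go to the coboundaries of the polar parts $dz_j/z_j$, multiplied by a universal non-zero constant. This proves ii).
\end{proof}

\subsection{The obstruction form}

Choose local holomorphic lifts $\theta_i$ of $\partial/\partial t$ to $X$. The cocycle $\theta_i-\theta_j$ represents the Kodaira--Spencer class $\kappa\in H^1(X,T_{X/\Delta})$. Define
\[
\eta=\int q^*(\kappa\lrcorner\,\omega)\in H^0(I',\Omega^1_{I'}).
\]

\begin{lemma}\label{lift}
Let $B$ be the local ring of $I'$ at a point $Z\in I_0'$, and let $\mathfrak a\subseteq B$ be an ideal. If $\eta\in\mathfrak a\,\Omega^1_{I',Z}$, there is a $\C$-derivation $D:B\to B/\mathfrak a$ with $Dt=1$.
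\end{lemma}

\begin{proof}
Let $v\in H^0(N\otimes p^*\Omega^1_{I'})$ send a local equation $h$ of $I$ to its differential in the direction of $I'$. For coherent $\cF$ we have functorial isomorphisms
\[
\sHom(\Omega^1_{I'},\cF)\cong p_*(N\otimes p^*\cF)\cong\sHom(R^1p_*N,\cF).
\]
The first is evaluation on $v$. It is bijective by the universal property of the Hilbert scheme, since both sides classify extensions of the universal curve over $\cO_{I'}\oplus\varepsilon\cF$, where $\varepsilon^2=0$. The second is \eqref{dual}, since $\omega$ identifies $N$ with $N^\vee\otimes K_p$. By Yoneda's lemma,
\[
\rho:R^1p_*N\to\Omega^1_{I'},\qquad\xi\mapsto\tr\bigl((v\wedge\xi)\otimes\omega\bigr),
\]
is an isomorphism.

For a local section $\xi$ of $T_{X/\Delta}$, the component of $(\xi\lrcorner\,\omega)\wedge dh_1\wedge dh_2$ in $\Omega^1_{I'}\otimes\Omega^3_X$ is
\[
\bigl(v(h_1)\,\xi(h_2)-v(h_2)\,\xi(h_1)\bigr)\otimes\omega .
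\]
So \eqref{comp} sends $q^*(\xi\lrcorner\,\omega)$ to $(v\wedge\xi)\otimes\omega$. Hence $\eta=\rho(\kappa_N)$, where $\kappa_N$ is the image of $\kappa$ in $R^1p_*N$. The hypothesis therefore implies that $\kappa_N$ vanishes in $R^1p_*(N/\mathfrak aN)$ at $Z$. After refining the cover we may write $\theta_i-\theta_j=n_i-n_j$ in $N/\mathfrak aN$.

Make $B'=B\oplus\varepsilon(B/\mathfrak a)$ a $\C\{t\}$-algebra by $t\mapsto t+\varepsilon$. The pull-back of $X$ to $B'$ is glued from trivial extensions of its pull-back to $B$ by the automorphisms $1+\varepsilon(\theta_i-\theta_j)$. The normal fields $n_i$ thus define local flat extensions of $I$ which agree on the overlaps. The resulting family is classified by a homomorphism of $\C\{t\}$-algebras $B\to B'$ of the form $a\mapsto a+\varepsilon Da$. Then $D$ is a derivation and $Dt=1$.
\end{proof}

\section{The obstruction as a gradient}\label{grad}

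In this section and the next, restriction of a sheaf to $X_0$ or to $U$ is topological restriction. Thus a section of $\cO_{I'}|_U$ is a germ of a function on $I'$ along $U$. Since $p$ is proper, such restriction commutes with $R^ip_*$.

\begin{lemma}\label{exact}
If \eqref{P} holds, there is a section $\nu$ of $\cO_{I'}|_U$ with $d\nu=\eta$.
\end{lemma}

\begin{proof}
Cover $X_0$ by charts $(z_1,z_2,z_3,t)$ of $X$ in which $\omega=dz_1\wedge dz_2\wedge dz_3$, and let $\theta_i$ be $\partial/\partial t$ in the $i$-th chart. These fields preserve $\omega$. So the cocycle $(\theta_i-\theta_j)\lrcorner\,\omega$, which represents $\kappa\lrcorner\,\omega$, consists of closed forms. On $X_0$ the relative Poincar\'e lemma gives an exact sequence
\[
0\to\C\{t\}\to\cO_X\to\Omega^1_X\to\Omega^2_{X,\mathrm{closed}}\to0,
\]
and so our cocycle determines a class in $H^3(X_0;\C\{t\})$. This class is $\pm\partial[\omega_t]/\partial t$. Indeed, the charts provide closed absolute $3$-forms lifting $\omega$, whose differences are $\pm dt\wedge\bigl((\theta_i-\theta_j)\lrcorner\,\omega\bigr)$, and this is the \v{C}ech description of the Gauss--Manin connection \cite{KO}.

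We now use cochains in the canonical flasque resolutions, with coboundary $\delta$. Let $\alpha$ represent our class in $H^1(\Omega^2_{X,\mathrm{closed}})$. By the exact sequence,
\[
\alpha=db,\qquad\delta b=dg,\qquad\delta g=c,
\]
where $b$ is a $1$-cochain of $\Omega^1_X$, $g$ is a $2$-cochain of $\cO_X$, and $c$ is a $3$-cocycle of $\C\{t\}$ representing $\pm\partial[\omega_t]/\partial t$.

Take $U_\lambda$ and $W_\lambda$ as in \S\ref{AJ}. Since $H^3(W_\lambda)=0$, we have $c=\delta e_\lambda$ on $W_\lambda$ for a cochain $e_\lambda$ of $\C\{t\}$. Then $(g-e_\lambda,b)$ is a $2$-cocycle of $[\cO_X\to\Omega^1_X]$ on $W_\lambda$. Put
\[
\nu_\lambda=\int q^*(g-e_\lambda,b)\in H^0(U_\lambda,\cO_{I'}|_U).
\]
Explicitly, $q^*(g-e_\lambda)=\delta h$ locally over $U_\lambda$, and then $\nu_\lambda=\int(q^*b-dh)$. By Lemma \ref{int},
\[
d\nu_\lambda=\int q^*\alpha=\eta,\qquad\nu_\lambda-\nu_\mu=\langle e_\mu-e_\lambda,Z\rangle .
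\]

The right side of the last equation is a locally constant function of $Z\in U_\lambda\cap U_\mu$ with values in $\C\{t\}$. These functions form a \v{C}ech cocycle, whose class lies in
\[
H^1(U;\C\{t\})=\operatorname{Hom}\bigl(H_1(U;\Z),\C\{t\}\bigr).
\]
This class depends only on the class of $c$, and so may be computed with singular cochains. In the notation of \eqref{tube}, its value on a loop $\gamma$ is, up to sign,
\[
\sum_k\langle e_{\lambda_{k-1}}-e_{\lambda_k},Z_k\rangle
=\sum_k\langle e_{\lambda_k},\partial\Gamma_k\rangle
=\langle c,\varphi_*\gamma\rangle
=\pm\frac{\partial}{\partial t}\int_{\varphi_*\gamma}\omega_t=0 .
\]
So the $\nu_\lambda$ patch together after each is corrected by an element of $\C\{t\}$.
\end{proof}

\section{The main theorem}\label{thm}

\begin{theorem}\label{main}
Let $U\subseteq I_0'$ be an open subspace with $H^0(U,\cO_{I_0'})=\C$. Suppose that $M_0$ extends over $\Delta$, or only that \eqref{P} holds.

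i) Near each point of $U$, the space $I'$ is isomorphic over $\Delta$ to $I_0'\times\Delta$. In particular, if $S_0'$ is an irreducible component of $I_0'$ meeting $U$, every curve of $S_0'$ is a specialization of curves on the $X_t$, $t\ne0$.

ii) Let $A_0$ be the abelian variety generated by such a component. After $\Delta$ is shrunk, there is a family of abelian subvarieties $A_t'\subseteq\cJ(X_t)$ with
\[
A_0\subseteq A_0'\subseteq M_0
\]
such that, for all but countably many $t$, $A_t'$ is generated by an algebraic family of curves on $X_t$.
\end{theorem}

\begin{proof}
i) Write $\cO=\cO_{I'}|_U$ and take $\nu$ from Lemma \ref{exact}. We claim that for each $n\geq0$ there is a polynomial $r_n(t)$ such that $\nu-r_n$ is a section of $t^n\cO$.

For $n=0$ there is nothing to prove. If the claim holds for $n$, then $\eta=d\nu\in t^n\Omega^1_{I'}$. By Lemma \ref{lift}, each stalk $B$ of $\cO$ has a derivation $D:B\to B/t^nB$ with $Dt=1$. Applying $D$ to an equation $t^ka=t^{k+1}a'$ shows that
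\[
t^ka\in t^{k+1}B\ \Longrightarrow\ t^{k-1}a\in t^kB\qquad(1\leq k\leq n).
\]
Hence $t^na\in t^{n+1}B$ only if $a\in tB$. In other words, multiplication by $t^n$ is an isomorphism
\[
\cO_{I_0'}|_U\cong t^n\cO/t^{n+1}\cO .
\]
By hypothesis, the image of $\nu-r_n$ in this sheaf is a constant multiple of $t^n$. This proves the claim for $n+1$.

By Krull's intersection theorem, $\eta=0$ in each stalk along $U$. Lemma \ref{lift} with $\mathfrak a=0$ now gives a derivation $D:B\to B$ with $Dt=1$. Embed the germ of $I'$ in $\C^m\times\Delta$ and extend $D$ to a holomorphic vector field with $Dt=1$. Its flow gives coordinates $(u,t)$ in which $D=\partial/\partial t$. A column $h$ of generators of the ideal of $I'$ then satisfies a linear differential equation $\partial h/\partial t=Qh$. So $h(u,t)$ is an invertible matrix times $h(u,0)$, and $I'$ is locally a product.

The last assertion of i) follows because the closure of $I'\setminus I_0'$ is an analytic set which contains a non-empty open subset of $S_0'$.

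ii) By i), after shrinking $\Delta$, the curves of a small polydisk $V$, open in $S_0'\cap U$, extend to a holomorphic family $Z_{v,t}$ over $V\times\Delta$. Let $A_t$ be the smallest complex subtorus of $\cJ(X_t)$ containing the Abel--Jacobi images of all $Z_{v,t}-Z_{v',t}$. It is the abelian variety generated by the Zariski closure of $V\times\{t\}$ in the Hilbert scheme of $X_t$. For $t=0$ it is the given $A_0$.

For a sublattice $L\subseteq H_3(X_0;\Z)$, let $\Delta_L$ be the set of $t$ for which $L$ spans a complex subtorus containing $A_t$. This means that $L$ and the functionals $\int_{Z_{v',t}}^{Z_{v,t}}$, taken along paths in $V$, span a complex subspace of $(F^2H^3(X_t))^\vee$ of dimension at most $\frac12\operatorname{rank}L$. So $\Delta_L$ is analytic. Call $t$ very general if it lies in no $\Delta_L$ other than $\Delta$; this excludes only countably many values.

The lattice $L$ of a very general $A_t$ has $\Delta_L=\Delta$, so it contains the lattice of every other $A_t$. It is therefore the same for all very general $t$. It spans subtori $A_t'\supseteq A_t$, with equality for very general $t$. The periods of $\omega_t$ on $L$ vanish for those $t$, hence for all $t$. So the $A_t'$ are abelian varieties and $A_0'\subseteq M_0$.
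\end{proof}

The limitation of Theorem \ref{main} is hypothesis \eqref{const}, which involves the nilpotents of the Hilbert scheme. The next section shows that it cannot be dropped from i), or even be replaced by the same condition on $U_{\mathrm{red}}$.

\section{An example}\label{ex}

Let $f(z_0,z_1,z_2)$ be a quintic form defining a smooth curve $C$ in the plane $x=y=0$ of $\mathbb{P}^4$. For $t$ in a small disk $\Delta$, the quintic threefolds $X_t$ given by
\[
F_t=x^5+y^5+f(z_0,z_1,z_2)+t\,xy\,z_0^3
\]
are smooth. They carry the $3$-forms $\omega_t=\Res(\Omega/F_t)$, where $\Omega$ is the standard generator of $H^0(\Omega^4_{\mathbb{P}^4}(5))$. The lines joining $(1:-1:0:0:0)$ to the points of $C$ lie on $X_0$ and form a family $S_0'\cong C$. A line has normal bundle $\cO(1)^{\oplus3}$ in $P=\mathbb{P}^4$, so the hypotheses of \cite{C3} on the ambient variety are satisfied.

\begin{theorem}\label{example}
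Let $f$ be very general.

i) $M_0$ extends to a family $M/\Delta$, and there is an isogeny $\cJ(X/\Delta)\to M\oplus M^\perp$.

ii) $S_0'$ is a component of the reduced Hilbert scheme of $X_0$, and only finitely many of its lines are specializations of lines on the $X_t$, $t\neq0$.

Thus assertion (S) is false.
\end{theorem}

\begin{proof}
i) Let $\zeta$ be a primitive fifth root of unity. The automorphism
\[
\sigma(x,y,z)=(\zeta x,\zeta^{-1}y,z)
\]
preserves $X_t$ and $\omega_t$. The endomorphisms $1-\sigma$ and $1+\sigma+\dots+\sigma^4$ of $\cJ(X/\Delta)$ give an isogeny onto the sum of their images $M$ and $M^\perp$. The periods of $\omega_t$ vanish on the lattice of $M$. It remains to see that the central fiber of $M$ is maximal. For this it suffices to show that
\[
\Gamma\in H_3(X_0;\Q),\quad\int_\Gamma\omega_0=0\quad\Longrightarrow\quad\Gamma\in(1-\sigma)H_3(X_0;\Q).
\]

Locally in $f$, the periods of $\omega_0$ over rational cycles form a countable set of holomorphic functions of $f$. As $f$ is very general, a period which vanishes at $f$ vanishes identically. Differentiating it $k$ times in the direction of a quintic $g(z)$, we find that $\Gamma$ annihilates $\Res(g^k\Omega/F_0^{k+1})$. The powers $g^k$ span the forms of degree $5k$ in $z$. So
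\begin{equation}\label{kill}
\int_\Gamma\Res\frac{h(z)\,\Omega}{F_0^{k+1}}=0\qquad\text{for all $k\geq0$ and all $h$ of degree $5k$.}
\end{equation}

By Griffiths \cite{G}, $H^3(X_0;\C)$ is spanned by the classes $\Res(H\Omega/F_0^{k+1})$, $0\le k\le3$, where $H$ runs through any set of forms spanning the Jacobian ring of $F_0$ in degree $5k$. The Jacobian ideal contains $x^4$ and $y^4$, so we may take
\[
H=x^{i-1}y^{j-1}h(z),\qquad1\leq i,j\leq4.
\]
The group $\mu_5\times\mu_5$ acts on $X_0$ by scaling $x$ and $y$, and such a class lies in the eigenspace $E_{ij}$ of the character $(i,j)$. So \eqref{kill} says that $\Gamma$ annihilates $E_{11}$. Being rational, $\Gamma$ also annihilates the Galois conjugates $E_{22}$, $E_{33}$ and $E_{44}$. The sum of these four spaces is the $\sigma$-invariant part of $H^3(X_0;\C)$. Hence $\Gamma\in(1-\sigma)H_3(X_0;\Q)$.

ii) The lines with parametric equations
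\[
z_0=1,\qquad x=s,\qquad y=as+b,\qquad(z_1,z_2)=u+sw,
\]
where $a,b\in\C$ and $u,w\in\C^2$, form an affine chart of the Grassmannian. This chart contains all but finitely many lines of $S_0'$, namely those given by $a=-1$, $b=0$, $w=0$ and $u\in C$. Write
\[
f(1,u+sw)=\sum\nolimits_kf_k(u,w)s^k,
\]
so that $f_k$ is homogeneous of degree $k$ in $w$. The line lies on $X_t$ if and only if
\begin{align*}
f_5&=-1-a^5,&f_4&=-5a^4b,&f_3&=-10a^3b^2,\\
f_2&=-10a^2b^3-ta,&f_1&=-5ab^4-tb,&f_0&=-b^5.
\end{align*}

Let $\tau(u)=(-\partial f/\partial z_2,\partial f/\partial z_1)$ be the tangent vector to $C$ at $u$. Call $u\in C$ \emph{good} if $f_3(u,\tau(u))\neq0$. This is a Zariski open condition on the irreducible variety of pairs $(f,u)$ with $f(1,u)=0$. It holds for $f=z_0^4z_2+z_0^2z_1^3$ and $u=0$. So for general $f$ all but finitely many points of $C$ are good.

Fix a good point $u_0$. Suppose that solutions $(a,b,u,w,t)$ with $w\neq0$ converge to $(-1,0,u_0,0,0)$. The equation for $f_4$ gives $b=O(|w|^4)$. The equations for $f_1$ and $f_3$ then give
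\[
f_1(u,w)=O(|w|^4),\qquad f_3(u,w)=O(|w|^8).
\]
So any limit $e$ of the unit vectors $w/|w|$ satisfies $f_1(u_0,e)=f_3(u_0,e)=0$. The first equality makes $e$ a multiple of $\tau(u_0)$, and the second then contradicts the choice of $u_0$.

Therefore every solution near $(-1,0,u_0,0,0)$ has $w=0$. The equations for $f_5,f_4,f_2,f_0$ now give in turn $a=-1$, $b=0$, $t=0$ and $u\in C$. Thus, near each good line, the whole relative Hilbert scheme coincides as a set with $S_0'\times\{0\}$.
\end{proof}

The connected component $U$ of $I_0'$ containing $S_0'$ is closed in the Grassmannian, so every function on $U_{\mathrm{red}}$ is constant. But $U$ is not reduced. Linearizing the six equations at $t=0$ shows that its tangent spaces at the good lines have dimension two.

Nilpotents are also where the argument of \cite{C3} fails. In \S4 of that paper the Abel--Jacobi mapping, projected to $M^\perp$, is said to have image finite over $\Delta$. It is inferred that, on a thickened family $V\times\operatorname{Spec}\C[\tilde t]/(\tilde t^{\,n+1})$, the Taylor coefficients in $\tilde t$ of this projection are constant on $V$. That does not follow. The function $v\tilde t$ on $V\times\operatorname{Spec}\C[\tilde t]/(\tilde t^{\,2})$ has square zero, so it maps into a finite subscheme of the line, yet its coefficient $v$ is not constant.

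Finally, \eqref{const} is not necessary for (S). The cones of lines on the Fermat quintic do move in the Dwork pencil, by work of van Geemen, Albano--Katz \cite{AK2} and Musta\c{t}\u{a} \cite{M}, although the relative Hilbert scheme there is not locally a product \cite{M}. This case of Corollary 6.1 of \cite{C3} therefore stands, but Theorem \ref{main} does not recover it. For rational curves of higher degree, that corollary is not decided here.

\begin{thebibliography}{CK2}

\bibitem[AK1]{AK1} A. Albano, S. Katz, \emph{Lines on the Fermat quintic threefold and the infinitesimal generalized Hodge conjecture}, Trans. Amer. Math. Soc. \textbf{324} (1991), 353--368.

\bibitem[AK2]{AK2} A. Albano, S. Katz, \emph{Van Geemen's families of lines on special quintic threefolds}, Manuscripta Math. \textbf{70} (1991), 183--188.

\bibitem[B]{B} S. Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. \textbf{17} (1972), 51--66.

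\bibitem[BC]{BC} P. Burchard, H. Clemens, \emph{Normal differential operators and deformation theory}, arXiv:math/9811171.

\bibitem[C1]{C1} H. Clemens, \emph{Cohomology and Obstructions I: Geometry of formal Kuranishi theory}, arXiv:math/9901084.

\bibitem[C2]{C2} H. Clemens, \emph{Moduli schemes associated to $K$-trivial threefolds as gradient schemes}, J. Algebraic Geom. \textbf{14} (2005), 705--739; arXiv:math/0206219.

\bibitem[C3]{C3} H. Clemens, \emph{Cohomology and Obstructions III: A variational form of the generalized Hodge conjecture on $K$-trivial threefolds}, arXiv:math/9809127, version dated February 2002.

\bibitem[CK1]{CK1} H. Clemens, H. P. Kley, \emph{Counting curves which move with threefolds}, J. Algebraic Geom. \textbf{9} (2000), 175--200.

\bibitem[CK2]{CK2} H. Clemens, H. P. Kley, \emph{On an example of Voisin}, Michigan Math. J. \textbf{48} (2000), 93--119.

\bibitem[G]{G} P. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

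\bibitem[H]{H} R. Hartshorne, \emph{Residues and Duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[KO]{KO} N. Katz, T. Oda, \emph{On the differentiation of De Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. \textbf{8} (1968), 199--213.

\bibitem[Kl]{Kl} S. Kleiman, \emph{Relative duality for quasi-coherent sheaves}, Compositio Math. \textbf{41} (1980), 39--60.

\bibitem[M]{M} A. Musta\c{t}\u{a}, \emph{Degree 1 curves in the Dwork pencil and the mirror quintic}, arXiv:math/0311252.

\bibitem[R]{R} Z. Ran, \emph{Deformations of manifolds with torsion or negative canonical bundle}, J. Algebraic Geom. \textbf{1} (1992), 279--291.

\bibitem[Ro]{Ro} H. Rossi, \emph{Vector fields on analytic spaces}, Ann. of Math. \textbf{78} (1963), 455--467.

\bibitem[V]{V} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry I}, Cambridge Univ. Press, 2002.

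\bibitem[W]{W} P. M. H. Wilson, \emph{Symplectic deformations of Calabi--Yau threefolds}, J. Differential Geom. \textbf{45} (1997), 611--637.

\end{thebibliography}

\end{document}
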